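\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks,bookmarks=false]{hyperref}

\newcommand\F{{\mathbb F}}
\newcommand\N{{\mathbb N}_0}
\newcommand\cE{{\mathcal E}}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}

\title{Edge mappings of hypergraphs: the Erd\H os--Hajnal problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1958 Erd\H os and Hajnal asked for the order of magnitude of $p(n,k,\ell)$, the largest $p$ with the following property: whenever each $k$-subset $e$ of an $n$-set is mapped to a set $f(e)$ of $\ell$ points outside $e$, some $p$-set $P$ is disjoint from $f(e)$ for all $k$-sets $e\subseteq P$. We solve this problem by proving $p(n,k,\ell)=\Theta_k((n/\ell)^{1/k})$ for all $k\ge 2$ and $\ell\ge 1$. The order was previously known only for $\ell\ge (k-1)!$. The same construction settles all cases of a problem of Caro from 1987 on $f$-free cliques. We also prove a conjecture of Gishboliner, Jin and Sudakov on $f$-exclusive copies of arbitrary hypergraphs.
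\end{abstract}

\maketitle

\section{Introduction}

Caro, Patk\'os, Tuza and Vizer \cite{CPTV} recently studied how large a complete graph must be for every mapping of its edges to admit a free or an exclusive copy of a given graph. Their work, like the earlier papers \cite{AC,C}, descends from a question of Erd\H os and Hajnal \cite{EH58}. If every $k$-subset of an $n$-set forbids a bounded number of other points, how large a set can we find that forbids none of its own points? The answer has been known up to a logarithmic factor since 1972. In this paper we determine it up to a constant factor.

\subsection{Definitions and notation}
Throughout, $k\ge 2$, a \textit{$k$-graph} is a $k$-uniform hypergraph, $K_n^k$ is the complete $k$-graph on $[n]$, and $E_n^k$ is its edge set. An \textit{$(n,k,\ell)$-mapping} assigns to each $k$-subset $e$ of an $n$-set a set $f(e)$ of at most $\ell$ points outside $e$. For $0\le d<k$ we put
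\[
F^k_{n,d}:=\{f:E_n^k\to E_n^k \ :\ |f(e)\cap e|\le d \text{ for all } e\in E_n^k\}.
\]
For a mapping $f$ of either kind, we say that

\begin{itemize}
\item a subhypergraph $G$ is \textit{$f$-free} if no $e\in E(G)$ has $f(e)\in E(G)$,
\item a subhypergraph $G$ is \textit{$f$-exclusive} if $f(e)\cap V(G)=\emptyset$ for every $e\in E(G)$,
\item a set $P$ of points is \textit{$s$-free for $f$} if $|f(e)\cap P|<s$ for every $k$-set $e\subseteq P$.
\end{itemize}

\subsection{Parameters related to free sets}
We consider the following parameters. The last two are the hypergraph versions of parameters studied in \cite{CPTV}.

\begin{itemize}
\item $p_s(n,k,\ell):=\max\{p:\text{every $(n,k,\ell)$-mapping has an $s$-free set of size } p\}$,
\item $p(n,k,\ell):=p_1(n,k,\ell)$,
\item $g(G,d):=\min\{n\ge 2k:\text{every $f\in F^k_{n,d}$ admits an $f$-free copy of } G\}$,
\item $w(G):=\min\{n\ge 2k:\text{every $f\in F^k_{n,0}$ admits an $f$-exclusive copy of } G\}$.
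\end{itemize}

Enlarging the sets $f(e)$ creates no new $s$-free sets. So for $\ell\le n-k$ it makes no difference whether we require $|f(e)|\le\ell$ or $|f(e)|=\ell$.

For fixed $k$ and $\ell$, Erd\H os and Hajnal \cite{EH58} proved
\[
cn^{1/(k+1)}\le p(n,k,\ell)\le C(n\log n)^{1/k}
\]
and asked for the true dependence on $n$. Spencer \cite{Sp} raised the lower bound to $cn^{1/k}$. F\"uredi \cite{Fu} showed that this is the right order for $k=2$. Conlon, Fox and Sudakov \cite{CFS} did so for all $\ell\ge (k-1)!$, and asked whether $\ell$ can be reduced to $1$.

Caro \cite{C} determined $g(K_r^k,d)$ up to a logarithmic factor, for fixed $k$ and $d$, and posed the problem of closing the gap. This was done in \cite{CFS} for $k=2$.

\subsection{Our results}
Our main result solves the problem of Erd\H os and Hajnal and answers the question of Conlon, Fox and Sudakov affirmatively.

\begin{thm}\label{EH}
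For every $k\ge 2$ there is a constant $C_k$ such that for all $1\le \ell\le n-k$ we have
\[
\frac14\left(\frac n\ell\right)^{1/k}\le p(n,k,\ell)\le C_k\left(\frac n\ell\right)^{1/k}.
\]
In particular, $p(n,k,1)=\Theta(n^{1/k})$.
\end{thm}

We also solve Caro's problem for all values of the parameters.

\begin{thm}\label{caro}
For fixed $k\ge 2$ and $0\le d<k$, we have $g(K_r^k,d)=\Theta\big(r^{(2k-d-1)/(k-d)}\big)$.
\end{thm}

Both results are special cases of the next theorem. Its lower bound is Spencer's argument, and the new part is the upper bound.

\begin{thm}\label{main}
For every $k\ge 2$ and $s\ge 1$ there is a constant $C_{k,s}$ such that for all $s\le \ell\le n-k$ we have
\[
\frac14\left(\frac n\ell\right)^{s/(k+s-1)}\le p_s(n,k,\ell)\le C_{k,s}\left(\frac n\ell\right)^{s/(k+s-1)}.
\]
\end{thm}

\subsection{Estimates on $w(G)$}
Let $G$ have $v$ vertices, $m$ edges and no isolated vertices. For graphs, the bounds $\Omega(m/\log m)\le w(G)\le O(vm)$ were obtained in \cite{CPTV}, and Gishboliner, Jin and Sudakov \cite{GJS} improved the upper bound to $O(m)$. They conjectured that $w(G)=O(m)$ holds for $k$-graphs as well, and verified this when the maximum degree is within a constant factor of the average degree. We prove the conjecture in full.

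\begin{thm}\label{w}
Let $G$ be a $k$-graph with $v$ vertices and $m$ edges. If $n\ge 16k(\ell m+v)$, then every $(n,k,\ell)$-mapping $f$ admits an $f$-exclusive copy of $G$. In particular, $w(G)\le 32k^2m$ if $G$ has no isolated vertices.
\end{thm}

By Theorem \ref{EH}, for large cliques the bound on $n$ is best possible up to a factor depending only on $k$.

\subsection{Organization of the paper}
In Section~2 we reduce Theorems~\ref{EH} and~\ref{caro} to Theorem~\ref{main}, and we reduce the latter to the case $\ell=s$. Section~3 contains three auxiliary lemmas. The main construction and the proof of Theorem~\ref{main} are in Section~4. Section~5, which can be read independently, proves Theorem~\ref{w}. Section~6 lists some open problems.

\section{Basic connections between the parameters}

In Sections 2--4 we write
\[
b:=k+s-1 .
\]
Theorem \ref{EH} is the case $s=1$ of Theorem \ref{main}. The first proposition shows that Theorem \ref{caro} follows from the case $\ell=s=k-d$, where $b/s=(2k-d-1)/(k-d)$.

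\begin{proposition}
Let $n\ge 2k$, $0\le d<k$ and $s=k-d$. Every $f\in F^k_{n,d}$ admits an $f$-free $K_r^k$ if and only if $p_s(n,k,s)\ge r$.
\end{proposition}

\begin{proof}
Given $f\in F^k_{n,d}$, let $f'(e)$ consist of $s$ points of $f(e)\setminus e$. Every $s$-free set for $f'$ spans an $f$-free clique. Conversely, let $f'$ be an $(n,k,s)$-mapping, where we may assume $|f'(e)|=s$ for all $e$. Form $f(e)$ by adding $d$ points of $e$ to $f'(e)$. Then $f\in F^k_{n,d}$, and the vertex set of an $f$-free clique is $s$-free for $f'$.
\end{proof}

For completeness we include the deletion argument of Spencer \cite{Sp}.

\begin{proposition}\label{lower}
We have $p_s(n,k,\ell)\ge \frac14(n/\ell)^{s/b}$.
\end{proposition}

\begin{proof}
Let $\rho=\frac12(n/\ell)^{s/b}$ and select each point independently with probability $\rho/n$. Consider the pairs $(e,S)$ with $S\subseteq f(e)$, $|S|=s$ and all points of $e\cup S$ selected. Their expected number is at most $n^k\ell^s(\rho/n)^{k+s}=2^{-b}\rho$. Deleting one point for each such pair leaves an $s$-free set of expected size at least $\rho/2$.
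\end{proof}

Next we show that it is enough to construct mappings with $\ell=s$.

\begin{proposition}\label{blow}
If $\ell\ge s$ and $n\le \lfloor \ell/s\rfloor N$, then $p_s(n,k,\ell)\le b\cdot p_s(N,k,s)$.
\end{proposition}

\begin{proof}
Let $f$ be an $(N,k,s)$-mapping on $[N]$ whose largest $s$-free set has size $p_s(N,k,s)$. Take $\tau:[n]\to[N]$ with all fibres of size at most $\lfloor\ell/s\rfloor$, and for $e\in E_n^k$ put
\[
f'(e)=\begin{cases}
\tau^{-1}(f(\tau(e))) & \text{if } |\tau(e)|=k,\\
\tau^{-1}(\tau(e))\setminus e & \text{if } |\tau(e)|=1,\\
\emptyset & \text{otherwise.}
\end{cases}
\]
This is an $(n,k,\ell)$-mapping. Let $P$ be $s$-free for $f'$. By the first case, $\tau(P)$ is $s$-free for $f$. By the second, $P$ has at most $k+s-1=b$ points in each fibre.
\end{proof}

\section{Tools}

We begin with a standard fact about words.

\begin{lemma}\label{words}
Let $S$ be a set of words of equal length over an alphabet of size $a$. Suppose that for each $x\in S$, at most $r$ positions occur as the first position in which $x$ differs from another word of $S$. Then $|S|\le a^r$.
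\end{lemma}

\begin{proof}
We use induction on $r$. There is nothing to prove if $|S|\le 1$, and this covers $r=0$. Otherwise split $S$ into at most $a$ classes according to the first position in which its words do not all agree. This position is counted for every $x\in S$, so each class satisfies the hypothesis with $r-1$.
\end{proof}

The tree in the next lemma is a path with evenly distributed pendant edges, as in the balanced rooted trees of Bukh and Conlon \cite{BC}. For $s=1$, which is the case needed for Theorem \ref{EH}, it is the star $K_{1,k}$.

\begin{lemma}\label{tree}
There is a tree $T$ with $k$ leaves, $s$ inner vertices $y_1,\dots,y_s$ and edges $e_0,\dots,e_{b-1}$, and there are sets $B_0,\dots,B_{b-1}\subseteq E(T)$, such that
\begin{enumerate}
\item every edge lies in $B_j$ for exactly $s$ values of $j$,
\item for every $j$, each inner vertex is joined to a leaf by a path with all its edges in $B_j$.
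\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_i=\lfloor ib/s\rfloor$. As $b>s$, we have $0=a_0<a_1<\dots<a_s=b$ and $a_{s-1}\le b-2$. For $1\le i<s$ put $e_{a_i}=y_iy_{i+1}$. For each of the other $k$ indices $h$, let $e_h$ join a new leaf to the vertex $y_i$ with $a_{i-1}\le h<a_i$. The edges $e_0$ and $e_{b-1}$ are pendant at $y_1$ and $y_s$, so no $y_i$ is a leaf.

For $1\le i\le s$ and $0\le j<b$ let $h(i,j)=\lfloor((i-1)b+j)/s\rfloor$, and put $B_j=\{e_{h(i,j)}:1\le i\le s\}$. For fixed $j$ these $s$ edges are distinct, since $b>s$. The numbers $(i-1)b+j$ run through $0,\dots,sb-1$, which gives (1).

We have $a_{i-1}\le h(i,j)\le \min\{a_i,b-1\}$, so $e_{h(i,j)}$ is incident with $y_i$. Hence a component of the forest $(V(T),B_j)$ consisting only of inner vertices would have at least as many edges as vertices. This is impossible, which gives (2).
\end{proof}

From now on $T$ is this tree, $R$ is its set of leaves, and its edges are directed away from $y_1$. The proof of (1) below is the specialization to spanning forests familiar from the rigidity theory of body-and-bar frameworks \cite{Tay}.

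\begin{lemma}\label{spaces}
Let $t$ and $q>(bt)^{b+1}$ be primes, and let $I=E(T)\times\F_t$. There are subspaces $W_i\subseteq\F_q^b$, $i\in I$, of codimension at most $s$, with the following properties.
\begin{enumerate}
\item Let $c:E(T)\to\F_t$. If $z:V(T)\to\F_q^b$ vanishes on $R$ and $z(v)-z(u)\in W_{(e,c(e))}$ for every edge $e=uv$, then $z$ is identically zero.
\item Every nonzero vector lies in $W_i$ for fewer than $b$ indices $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A_i$, $i\in I$, be independent uniformly random $s\times b$ matrices over $\F_q$, and let $W_i=\ker A_i$. We use the Schwartz--Zippel lemma \cite{Sch}: a nonzero polynomial of degree at most $\Delta$ over $\F_q$ vanishes at a uniformly random point with probability at most $\Delta/q$.

Fix $c$. The conditions in (1) are $sb$ homogeneous linear equations in the $sb$ coordinates of $z(y_1),\dots,z(y_s)$. Their determinant is a polynomial of degree at most $sb$ in the entries of the matrices. To see that it is a nonzero polynomial, number the coordinates $0,\dots,b-1$ and take $A_{(e,c(e))}$ to be the projection onto the $s$ coordinates $j$ with $e\in B_j$. The equations then say that the $j$th coordinate of $z$ is constant along the edges of $B_j$, so $z=0$ by Lemma \ref{tree}\,(2). Summing over $c$, we see that (1) fails with probability at most $t^bsb/q\le (bt)^b/q$.

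If (2) fails, then the first rows of some $b$ of the matrices are linearly dependent. This has probability at most $(bt)^b\cdot b/q$. The sum of the two bounds is less than $1$.
\end{proof}

\section{Mappings without large free sets: $p_s(n,k,\ell)$}

The upper bound of Theorem \ref{main} rests on the following statement.

\begin{proposition}\label{key}
For every $k\ge2$ and $s\ge 1$ there are integers $q\ge 2$ and $C$ such that $p_s(q^{bD},k,s)\le Cq^{sD}$ for all integers $D\ge 1$.
\end{proposition}

Let us describe the idea for $s=1$. Conlon, Fox and Sudakov \cite{CFS} work in the grid $[a]^k$. They assign to an ordered $k$-tuple the point that takes its $i$th coordinate from the $i$th member, and they find such a tuple and its image in every large set by deleting the points of sparse hyperplanes. An unordered $k$-set does not tell which member should supply which coordinate, and this is why their mapping needs many values.

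We replace the $k$ coordinates by a large but bounded number of linear maps, acting letter by letter on words. The first letter in which two members of a $k$-set differ gives partial information on which maps were used, and a random rule guesses the rest. The rule sees only pairs of letters. Hence the union bound that justifies it is over a number of cases independent of $n$, and no logarithm appears.

\subsection{The case $k=2$}
Here the grid suffices, as it does in \cite{Fu,CFS} for $s\le 2$.

\begin{proof}[\textbf{Proof of Proposition \ref{key} for $k=2$}]
We have $b=s+1$. Let $q=2$ and $a=2^D$, and take $[a]^b$ as the ground set. If $x_j<x'_j$ for all $j$, put
\[
f(\{x,x'\})=\{(x'_1,\dots,x'_j,x_{j+1},\dots,x_b):1\le j\le s\}.
\]
Map all other pairs to $\emptyset$. Suppose $|P|>ba^s$ and put $Q_b=P$. For $j=b,\dots,1$, obtain $Q_{j-1}$ by deleting the last point of $Q_j$ on each line in direction $j$. Each step deletes at most $a^s$ points, so there is a point $z_0\in Q_0$. For $j=1,\dots,b$ we can increase the $j$th coordinate of $z_{j-1}$ to get a point $z_j\in Q_j$. Then $f(\{z_0,z_b\})=\{z_1,\dots,z_s\}$, so $P$ is not $s$-free.
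\end{proof}

\subsection{A family of patterns}
For the rest of the construction let $k\ge 3$. Let $t\ge 2b^2$ be a prime that is sufficiently large in terms of $b$, and let $q$ be a prime with $(bt)^{b+1}<q\le 2(bt)^{b+1}$. Put $\Sigma=\F_q^b$ and fix subspaces $W_i\subseteq\Sigma$, $i\in I$, as in Lemma \ref{spaces}. Since $q$ is odd, we can also fix a function $\sgn:\Sigma\setminus\{0\}\to\{1,-1\}$ with $\sgn(-\lambda)=-\sgn(\lambda)$. We write $[\lambda]=\{\lambda,-\lambda\}$ and use the following notions.

\begin{itemize}
\item A \textit{line} is a set $L=\{(e_h,\alpha+\beta h):0\le h<b\}\subseteq I$ with $\alpha,\beta\in\F_t$. Its element with first coordinate $e$ is denoted by $L(e)$. There are $t^2$ lines, and two distinct elements of $I$ lie on at most one common line.

\smallskip

\item A \textit{pattern} $\pi=(L,(\lambda_e)_{e\in E(T)})$ consists of a line $L$ and vectors $\lambda_e\in\Sigma$ such that
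\begin{equation}\label{sep}
\lambda_e\in W_{L(e')}\quad\text{if and only if}\quad e=e'.
\end{equation}
In particular the $\lambda_e$ are nonzero and the classes $[\lambda_e]$ are distinct.

\smallskip

\item The \textit{type} of $\pi$ is $(L,(\sgn\lambda_e)_{e\in E(T)})$. The \textit{traces} of $\pi$ are the $\binom b2$ unordered pairs $\{[\lambda_e],[\lambda_{e'}]\}$ with $e\ne e'$.

\smallskip

\item A \textit{selector} is a function $\Lambda$ on $I$ with $\Lambda(i)\in W_i\setminus\{0\}$ for all $i$. It \textit{contains} the pattern $\pi$ if $\lambda_e=\Lambda(L(e))$ for all $e\in E(T)$.
\end{itemize}

\begin{lemma}\label{patterns}
If $t$ is large enough in terms of $b$, then there is a family $\Pi$ of patterns such that
\begin{enumerate}
\item any two members of $\Pi$ with a common trace have the same type,
\item every selector contains a member of $\Pi$.
\end{enumerate}
\end{lemma}

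\begin{proof}
If a pattern has the trace $\theta=\{[\lambda],[\mu]\}$, then its line contains distinct $i,i'$ with $\lambda\in W_i$ and $\mu\in W_{i'}$. By Lemma \ref{spaces}\,(2), the patterns with trace $\theta$ therefore use at most $b^2$ lines, and so they have at most $b^22^b$ types. For each $\theta$ that is a trace of some pattern, choose one of these types $\chi(\theta)$ uniformly at random, independently for different $\theta$. Let $\Pi$ consist of the patterns $\pi$ such that $\chi(\theta)$ is the type of $\pi$ for every trace $\theta$ of $\pi$. Then (1) holds, and each pattern belongs to $\Pi$ with probability at least $\eta:=(b^22^b)^{-\binom b2}$.

Fix a selector $\Lambda$. For a line $L$, the pair $(L,(\Lambda(L(e)))_{e\in E(T)})$ is a pattern unless $L$ contains distinct $i,i'$ with $\Lambda(i)\in W_{i'}$. There are $bt$ choices for $i$ and then fewer than $b$ for $i'$, and these determine $L$. So $\Lambda$ contains at least $t^2-b^2t\ge t^2/2$ patterns, all with different lines.

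Each of these patterns shares a trace with at most $\binom b2b^2\le b^4/2$ of them, itself included. Hence we can greedily pick at least $t^2/b^4$ of them with pairwise disjoint sets of traces. The events that these belong to $\Pi$ are independent. Thus $\Lambda$ contains no member of $\Pi$ with probability at most $\exp(-\eta t^2/b^4)$.

The number of selectors is at most $q^{b^2t}=\exp(O_b(t\log t))$, and $\eta$ depends only on $b$. So for large $t$ property (2) holds with positive probability.
\end{proof}

We fix $t$, $q$ and $\Pi$. These choices depend only on $k$ and $s$.

\subsection{The mapping}
Our ground set is the vector space $M=\Sigma^D$, of size $q^{bD}$, whose elements we regard as words of length $D$. The \textit{level} of a nonzero word $x$ is the position of its first nonzero letter, and $\lead(x)\in\Sigma$ is that letter. The words with all letters in $W_i$ form a subspace $W_i^D$, which has at most $q^{sD}$ cosets in $M$.

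A \textit{copy} of the pattern $(L,(\lambda_e))$ is a map $\varphi:V(T)\to M$ such that
\begin{itemize}
\item for each directed edge $e=uv$, the word $\varphi(v)-\varphi(u)$ is a nonzero element of $W_{L(e)}^D$ and $\lead(\varphi(v)-\varphi(u))=\lambda_e$,
\item these $b$ words have pairwise different levels.
\end{itemize}

Let $u,v$ be any two distinct vertices of $T$. Then $\varphi(v)-\varphi(u)$ is a signed sum of the words of the edges on the path from $u$ to $v$. As their levels are different, this sum is nonzero and
\begin{equation}\label{path}
\lead(\varphi(v)-\varphi(u))=\varepsilon\lambda_e .
\end{equation}
Here $e$ is the edge of the path whose word has the smallest level, $\varepsilon=1$ if the path traverses $e$ forwards, and $\varepsilon=-1$ otherwise. In particular, every copy is injective.

We need two lemmas. The first says that a copy can be recovered from the unordered set of its leaves.

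\begin{lemma}\label{unique}
If $\varphi$ and $\varphi'$ are copies of members of $\Pi$ and $\varphi(R)=\varphi'(R)$, then $\varphi=\varphi'$.
\end{lemma}

\begin{proof}
Let the two patterns be $(L,(\lambda_e))$ and $(L',(\lambda'_e))$, and let $X=\varphi(R)$. By (\ref{path}), each class $[\lead(x'-x)]$ with distinct $x,x'\in X$ occurs both among the $[\lambda_e]$ and among the $[\lambda'_e]$. Since $k\ge3$, we can take three leaves of $T$, and no edge lies on all three paths between them. So at least two different classes arise in this way, and they form a common trace. By Lemma \ref{patterns}\,(1), we have $L=L'$ and $\sgn\lambda_e=\sgn\lambda'_e$ for all $e$.

Let $u\in R$, and let $u'$ be the leaf with $\varphi'(u')=\varphi(u)$. Suppose that $u'\ne u$, and let $u''$ be the leaf with $\varphi'(u'')=\varphi(u')$. Then
\[
\varphi(u')-\varphi(u)=\varphi'(u'')-\varphi'(u')\ne 0 .
\]
Applying (\ref{path}) to both sides gives $\varepsilon\lambda_e=\varepsilon'\lambda'_{e'}$, where $(e,\varepsilon)$ comes from the path from $u$ to $u'$ and $(e',\varepsilon')$ comes from the path from $u'$ to $u''$. As $\lambda'_{e'}\in W_{L(e')}$, condition (\ref{sep}) gives $e=e'$. Comparing signs then gives $\varepsilon=\varepsilon'$. So a path ending at $u'$ and a path starting at $u'$ traverse $e$ in the same direction. This puts $u'$ in both components of $T-e$, a contradiction. Hence $\varphi$ and $\varphi'$ agree on $R$.

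Finally, fix a position, and let $z(v)$ be the letter of $\varphi(v)-\varphi'(v)$ in this position. Then $z$ vanishes on $R$, and $z(v)-z(u)\in W_{L(e)}$ for every edge $e=uv$. Lemma \ref{spaces}\,(1) gives $z=0$. Thus $\varphi=\varphi'$.
\end{proof}

The second lemma says that large sets cannot avoid copies.

\begin{lemma}\label{exist}
There is a constant $C=C(k,s)$ such that every $P\subseteq M$ with $|P|>Cq^{sD}$ contains the image of a copy of a member of $\Pi$.
\end{lemma}

\begin{proof}
Let $Q\subseteq M$, $i\in I$ and $\lambda\in W_i\setminus\{0\}$. Call $x\in Q$ \textit{$(i,\lambda)$-rich in $Q$} if at least $b$ different levels occur among the words $x'-x$ with
\[
x'\in Q\setminus\{x\},\qquad x'-x\in W_i^D,\qquad \lead(x'-x)=\lambda .
\]
Call $Q$ \textit{$(i,\lambda)$-poor} if it has no such point. Subsets of an $(i,\lambda)$-poor set are $(i,\lambda)$-poor. Suppose that $P$ contains no copy of a member of $\Pi$.

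\smallskip

\textit{Step 1. For each $\pi=(L,(\lambda_e))\in\Pi$, the set $P$ can be partitioned into $b$ classes, each of which is $(L(e),\lambda_e)$-poor for some $e$.}

List the edges of $T$ as $e^1,\dots,e^b$ so that the tail of each edge is $y_1$ or the head of an earlier edge. Put $Q_b=P$, and for $j=b,\dots,1$ let $Q_{j-1}$ be the set of points that are $(L(e^j),\lambda_{e^j})$-rich in $Q_j$. Then $Q_0\subseteq\dots\subseteq Q_b$, and $Q_j\setminus Q_{j-1}$ is $(L(e^j),\lambda_{e^j})$-poor. It remains to see that $Q_0=\emptyset$.

Otherwise, map $y_1$ into $Q_0$, and for $j=1,\dots,b$ map the head of $e^j$ into $Q_j$ as follows. The tail of $e^j$ is already mapped to some $x\in Q_{j-1}$. By richness there is an $x'\in Q_j$ such that $x'-x$ lies in $W^D_{L(e^j)}$, has $\lead(x'-x)=\lambda_{e^j}$, and has a level different from the $j-1$ levels used so far. Map the head to $x'$. This produces a copy of $\pi$ in $P$, a contradiction.

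\smallskip

Take the common refinement of these $|\Pi|$ partitions. It has at most $b^{|\Pi|}$ classes. Let $Q$ be one of them.

\smallskip

\textit{Step 2. There is an $i\in I$ such that $Q$ is $(i,\lambda)$-poor for all $\lambda\in W_i\setminus\{0\}$.}

If not, there is a selector $\Lambda$ such that $Q$ is not $(i,\Lambda(i))$-poor for any $i$. By Lemma \ref{patterns}\,(2), $\Lambda$ contains some $\pi=(L,(\lambda_e))\in\Pi$. But $Q$ lies in one class of the partition belonging to $\pi$, so it is $(L(e),\Lambda(L(e)))$-poor for some $e$, a contradiction.

\smallskip

\textit{Step 3. We have $|Q|\le q^{b^2q^b}q^{sD}$.}

Take $i$ from Step 2, and let $S$ be the intersection of $Q$ with a coset of $W_i^D$. For a fixed $x\in S$, there are fewer than $q^b$ possible values of $\lead(x'-x)$ with $x'\in S\setminus\{x\}$, and each occurs with fewer than $b$ levels. Lemma \ref{words} with $a=q^b$ and $r=bq^b$ gives $|S|\le q^{b^2q^b}$. There are at most $q^{sD}$ cosets, so Step 3 follows.

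\smallskip

Summing over all classes $Q$ proves the lemma with $C=b^{|\Pi|}q^{b^2q^b}$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{key} for $k\ge 3$}]
Let $X$ be a $k$-subset of $M$. If $X=\varphi(R)$ for a copy $\varphi$ of a member of $\Pi$, put
\[
f(X)=\{\varphi(y_1),\dots,\varphi(y_s)\}.
\]
This is well defined by Lemma \ref{unique}. It is an $s$-set disjoint from $X$ because $\varphi$ is injective. For all other $X$ put $f(X)=\emptyset$. A set that is $s$-free for this $(q^{bD},k,s)$-mapping contains no copy of a member of $\Pi$. By Lemma \ref{exist} its size is at most $Cq^{sD}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
The lower bound is Proposition \ref{lower}. For the upper bound, take $q$ and $C$ from Proposition \ref{key} and put $a=\lfloor\ell/s\rfloor\ge \ell/(2s)$. Let $D\ge1$ be the least integer with $aq^{bD}\ge n$. Since $n>a$, we have $q^{bD}\le q^bn/a\le 2sq^bn/\ell$. Propositions \ref{blow} and \ref{key} give
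\[
p_s(n,k,\ell)\le bCq^{sD}\le bCq^s\left(\frac{2sn}{\ell}\right)^{s/b}. \qedhere
\]
\end{proof}

\section{Finding $f$-exclusive copies of hypergraphs: $w(G)$}

We embed $G$ at random, and we re-embed a vertex whenever it sits on a forbidden point. The table of random values and the backward certificates below follow Moser and Tardos \cite{MT}. Resampling only part of a bad event is an idea of Harris and Srinivasan \cite{HS}. To handle vertices of large degree we add a stopping rule based on one global potential.

\begin{proof}[\textbf{Proof of Theorem \ref{w}}]
Let $U=V(G)$, and let $\cE$ consist of the edges of $G$ and the one-element subsets of $U$. Put $\omega(e)=\ell$ for edges and $\omega(e)=1$ for one-element sets. For $h:U\to\N=\{0,1,2,\dots\}$ let
\[
\Phi(h)=\sum_{e\in\cE}\omega(e)\prod_{u\in e}(h(u)+1),\qquad \Phi_0=\Phi(0)=\ell m+v .
\]
Raising one value of $h$ by $1$ increases $\Phi$ by at least $1$ and at most doubles it. Put $y=1/(2k)$. Bernoulli's inequality and the assumption $n\ge 16k\Phi_0$ give
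\begin{equation}\label{num}
(1-y)^{-k}\le 2\qquad\text{and}\qquad 8\Phi_0/n\le y .
\end{equation}

A \textit{cell} is a pair $(u,i)\in U\times\N$. Give the cells independent uniformly random values $\xi(u,i)\in[n]$. A \textit{cause} is a pair $(e,c)$ with $e\in\cE$ and $c:e\to\N$, and it \textit{involves} the cells $(u,c(u))$, $u\in e$. Let $X$ be the set of values of these cells. Define $Z(e,c)=X$ if $|e|=1$, $Z(e,c)=f(X)$ if $|X|=k$, and $Z(e,c)=\emptyset$ otherwise. Thus $|Z(e,c)|\le\omega(e)$.

\smallskip

\textit{The process.} Start with $h=0$. As long as $\Phi(h)\le 2\Phi_0$ and there are $e\in\cE$ and $u\in U\setminus e$ with $\xi(u,h(u))\in Z(e,h|_e)$, take the first such pair in a fixed order. Then \textit{discard} the cell $(u,h(u))$, record $(e,h|_e)$ as its cause, and raise $h(u)$ by $1$.

The process stops at some $h^*$ with $\Phi(h^*)\le 4\Phi_0$. If $\Phi(h^*)\le2\Phi_0$, then no pair $(e,u)$ as above is left. In that case $u\mapsto\xi(u,h^*(u))$ is injective and gives an $f$-exclusive copy of $G$. So it suffices to prove $\mathbb E\,\Phi(h^*)\le 2\Phi_0$. We shall show that every $a:U\to\N$ satisfies
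\begin{equation}\label{tail}
\mathbb P\big(h^*(u)\ge a(u)\text{ for all }u\big)\le y^{\sum_u a(u)} .
\end{equation}
Summing (\ref{tail}) over all $a$ that vanish outside a given $e\in\cE$, we get
\[
\mathbb E\prod_{u\in e}(h^*(u)+1)\le(1-y)^{-|e|}\le 2,
\]
and the required bound on $\mathbb E\,\Phi(h^*)$ follows.

\smallskip

\textit{Certificates.} Fix $a$ and a linear order of the cells. A \textit{position} consists of a function $\gamma:U\to\N$ and an assignment of causes to some of the cells $(u,i)$ with $i<\gamma(u)$. The remaining cells with $i<\gamma(u)$ are \textit{open}. A \textit{move} is allowed if $\Phi(\gamma)\le4\Phi_0$ and some cell is open. It assigns an arbitrary cause $(e,c)$ to the first open cell, and it replaces $\gamma(u)$ by $\max\{\gamma(u),c(u)\}$ for all $u\in e$. The \textit{weight} of this move is $\omega(e)/n$, and the weight of a sequence of moves is the product of their weights. A \textit{certificate} is a finite sequence of moves that starts from $\gamma=a$ with no causes assigned and ends with no open cell.

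We claim that from a position with $r$ open cells, the sequences of at most $J$ moves that end with no open cell have total weight at most $y^r$. We use induction on $J$. If $r=0$, the total is $1$. If $r\ge1$ and either $J=0$ or no move is allowed, the total is $0$. Otherwise, the move with cause $(e,c)$ leaves $r-1+\sum_{u\in e}\max\{c(u)-\gamma(u),0\}$ open cells. By induction and (\ref{num}), the total weight is at most
\[
y^{r-1}\sum_{e\in\cE}\frac{\omega(e)}n\prod_{u\in e}\left(\gamma(u)+1+\frac y{1-y}\right)
\le y^{r-1}\,\frac{\Phi(\gamma)}{n(1-y)^k}\le y^r .
\]
This proves the claim. Hence all certificates together have weight at most $y^{\sum_ua(u)}$.

Call a certificate \textit{acyclic} if the cells that receive causes can be listed as $z_1,\dots,z_J$ so that, for every $j$, the cause of $z_j$ involves none of $z_1,\dots,z_j$. This property does not depend on $\xi$. Call a certificate \textit{valid} if $\xi(z)\in Z(e,c)$ whenever a cell $z$ receives the cause $(e,c)$. For an acyclic certificate, expose the values of all unlisted cells first, and then $\xi(z_J),\dots,\xi(z_1)$ in this order. When $\xi(z_j)$ is exposed, the set $Z(e,c)$ of its cause is already determined. So the probability that the certificate is valid is at most its weight.

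Finally, suppose that $h^*\ge a$. Start from $\gamma=a$ and always assign to the first open cell the cause recorded by the process. Every recorded cause $(e,c)$ has $c\le h^*|_e$, so $\gamma\le h^*$ throughout. Therefore every open cell was indeed discarded, $\Phi(\gamma)\le4\Phi_0$ always holds, and after finitely many moves we obtain a valid certificate. The cause recorded for a cell involves neither that cell nor any cell discarded earlier. Listing the cells in the order in which they were discarded thus shows that the certificate is acyclic. The union bound over acyclic certificates now gives (\ref{tail}).

The bound on $w(G)$ follows by taking $\ell=k$ and using $v\le km$.
\end{proof}

\section{Closing remarks}

Theorem \ref{EH} gives the order of $p(n,k,1)$, but the constant $C_k$ produced by our proof is enormous.

\begin{problem}
Does $p(n,k,1)/n^{1/k}$ converge as $n\to\infty$? Is its upper limit bounded by a polynomial in $k$?
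\end{problem}

Theorem \ref{caro} concerns cliques. For graphs with $v$ vertices, $m$ edges and no isolated vertices, Yang \cite{Y} proved that the largest value of $g(G,0)$ is $\Theta(v+m^{3/4})$.

\begin{problem}
For $k\ge3$ and $0\le d<k$, find the order of the largest value of $g(G,d)$ over $k$-graphs $G$ with $v$ vertices and $m$ edges.
\end{problem}

Theorem \ref{w} is tight for cliques in every uniformity. For complete bipartite graphs, the question of \cite{GJS} on the order of $w(K_{r,r})$ remains open.

\begin{problem}
Which sequences of $k$-graphs $G$ without isolated vertices satisfy $w(G)=\Theta(|E(G)|)$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AC}
Alon, N., Caro, Y., Extremal problems concerning transformations of the set of edges of the complete graph. European Journal of Combinatorics, 7 (1986), 93--104.

\bibitem{BC}
Bukh, B., Conlon, D., Rational exponents in extremal graph theory. Journal of the European Mathematical Society, 20 (2018), 1747--1757.

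\bibitem{C}
Caro, Y., Extremal problems concerning transformations of the edges of the complete hypergraphs. Journal of Graph Theory, 11 (1987), 25--37.

\bibitem{CPTV}
Caro, Y., Patk\'os, B., Tuza, Zs., Vizer, M., Edge mappings of graphs: Ramsey-type parameters. arXiv:2402.01004.

\bibitem{CFS}
Conlon, D., Fox, J., Sudakov, B., Short proofs of some extremal results II. Journal of Combinatorial Theory, Series B, 121 (2016), 173--196.

\bibitem{EH58}
Erd\H os, P., Hajnal, A., On the structure of set-mappings. Acta Math. Acad. Sci. Hungar., 9 (1958), 111--131.

\bibitem{Fu}
F\"uredi, Z., Maximal independent subsets in Steiner systems and in planar sets. SIAM Journal on Discrete Mathematics, 4 (1991), 196--199.

\bibitem{GJS}
Gishboliner, L., Jin, Z., Sudakov, B., Set mappings for general graphs. arXiv:2601.00766, 2026.

\bibitem{HS}
Harris, D. G., Srinivasan, A., The Moser--Tardos framework with partial resampling. Journal of the ACM, 66(5) (2019), Article 36.

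\bibitem{MT}
Moser, R. A., Tardos, G., A constructive proof of the general Lov\'asz local lemma. Journal of the ACM, 57(2) (2010), Article 11.

\bibitem{Sch}
Schwartz, J. T., Fast probabilistic algorithms for verification of polynomial identities. Journal of the ACM, 27 (1980), 701--717.

\bibitem{Sp}
Spencer, J., Tur\'an's theorem for $k$-graphs. Discrete Mathematics, 2 (1972), 183--186.

\bibitem{Tay}
Tay, T.-S., Rigidity of multi-graphs. I. Linking rigid bodies in $n$-space. Journal of Combinatorial Theory, Series B, 36 (1984), 95--112.

\bibitem{Y}
Yang, Z., Sharp bounds for edge mappings of graphs. arXiv:2611.01577, 2026.

\end{thebibliography}
\end{document}
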